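# Real principal bundles on a curve: short proofs of the Biswas–Hurtubise theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas and Hurtubise proved two theorems about principal bundles on a real curve. The smooth real points of the moduli space are the pseudo-real bundles, and polystable real bundles are classified by unitary representations of the orbifold fundamental group. We give short proofs of both. The first becomes a dimension count, which needs no description of the smooth locus and also decides the question at singular points. In the second, one explicit parabolic subbundle replaces the socle reduction, and the maximum principle replaces the construction of an invariant Einstein–Hermitian metric.

## 1. Statements and earlier work

Let $X$ be a compact connected Riemann surface of genus $g_X$ with an antiholomorphic involution $\sigma$. Let $G$ be a connected complex reductive group with Lie algebra $\mathfrak g$, centre $Z$, and an antiholomorphic involutive automorphism $\sigma_G$. All bundles and subbundles are holomorphic.

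A *lift* of $\sigma$ to a principal $G$-bundle $E$ is an antiholomorphic map $\rho:E\to E$ over $\sigma$ with $\rho(eg)=\rho(e)\sigma_G(g)$. Equivalently, it is an isomorphism $E\to\sigma^*\overline E$. A lift is a *pseudo-real structure* if $\rho^2$ is multiplication by a $\sigma_G$-fixed element of $Z$, and a *real structure* if $\rho^2=1$.

### Real points of the moduli space

Let $M$ be the moduli space of stable $G$-bundles of a topological type preserved by $E\mapsto\sigma^*\overline E$. This operation defines an antiholomorphic involution $\eta$ of $M$, with fixed set $M^\eta$. Put $n=\dim_{\mathbb C}M$.

**Theorem 1.** *Let $g_X\ge2$ and $[E]\in M$.*

*(a) If $[E]$ is a smooth point, then it is fixed by $\eta$ if and only if $E$ admits a pseudo-real structure.*

*(b) In general, $E$ admits a pseudo-real structure if and only if $[E]\in M^\eta$ and $M^\eta$ has real dimension $n$ at $[E]$.*

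Part (a) for $g_X\ge3$ is [BH, Theorem 1.3].

### Unitary representations

A lift $\rho$ induces an antilinear map $[e,v]\mapsto[\rho e,d\sigma_G v]$ of $\operatorname{ad}E$, also written $\rho$. It preserves brackets, and it preserves the ranks and degrees of subbundles. For a pseudo-real structure it is an involution.

A subbundle of a bundle of reductive Lie algebras is *parabolic* if its fibres are parabolic subalgebras, not necessarily proper. A *Levi subbundle* of a parabolic subbundle is a subbundle of Levi factors. In $\operatorname{ad}E$ these are exactly the adjoint bundles of reductions to parabolic and Levi subgroups. Indeed, the parabolic subalgebras of $\mathfrak g$ form finitely many compact orbits $G/P$, and the Levi factors of $\operatorname{Lie}P$ form a single orbit $P/L$. We can therefore state the definitions of [BH] in Lie algebra form, as in [BGH].

A pseudo-real bundle $(E,\rho)$ is *semistable* if every $\rho$-invariant parabolic subbundle of $\operatorname{ad}E$ has degree $\le0$. It is *polystable* if, in addition, some $\rho$-invariant parabolic subbundle $\mathcal P$ has a $\rho$-invariant Levi subbundle $\mathcal L$ such that

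$$\text{every proper $\rho$-invariant parabolic subbundle of $\mathcal L$ has negative degree.}\tag{$*$}$$

The case $\mathcal L=\mathcal P=\operatorname{ad}E$ is stability.

Let $\widetilde X$ be the universal cover of $X$, and let $\Gamma$ be the group of maps $\widetilde X\to\widetilde X$ covering $\mathrm{id}_X$ or $\sigma$. The natural map $\varepsilon:\Gamma\to\mathbb Z/2$ has kernel $\pi=\pi_1(X)$. Projecting a path from a base point $y_0$ to $\gamma y_0$ identifies $\Gamma$ with the group of paths used in [BH].

Fix a $\sigma_G$-invariant maximal compact subgroup $K\subset G$, with Lie algebra $\mathfrak k$. Put $\widehat G=G\rtimes\langle s\rangle$ and $\widehat K=K\rtimes\langle s\rangle$, where $s$ has order two and acts by $\sigma_G$. Write $\operatorname{Hom}'$ for homomorphisms compatible with the projections to $\mathbb Z/2$.

Given $\varphi\in\operatorname{Hom}'(\Gamma,\widehat G)$, write $\varphi(\gamma)=u_\gamma s^{\varepsilon(\gamma)}$ and let $\Gamma$ act on $\widetilde X\times G$ by

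$$\gamma(y,g)=\big(\gamma y,\;u_\gamma\,\sigma_G^{\varepsilon(\gamma)}(g)\big).\tag{1}$$

Then $E_\varphi=(\widetilde X\times G)/\pi$ is a $G$-bundle, and the residual action of $\Gamma/\pi$ is a real structure on it. Conjugating $\varphi$ by an element of $G$ gives an isomorphic real bundle. A homomorphism $\psi:\pi\to G$ similarly gives a $G$-bundle $E_\psi$.

**Theorem 2** ([BH, Theorem 1.2]). *Let $G$ be semisimple and $g_X$ arbitrary. Then $\varphi\mapsto E_\varphi$ is a bijection from $\operatorname{Hom}'(\Gamma,\widehat K)/K$ onto the set of isomorphism classes of polystable real $G$-bundles.*

### Earlier proofs

Theorem 1(a) is immediate when $\operatorname{Aut}E=Z$. The proof in [BH] reduces to that case by the theorem of Biswas and Hoffmann that every smooth point has $\operatorname{Aut}E=Z$ [BHo, Corollary 3.4]. The part actually needed is [BHo, Proposition 2.3], whose argument also works in genus two. It combines the local model of $M$ with Ramanathan's unitary theorem, a description of automorphism groups as centralizers, a codimension estimate from root spaces and Riemann–Roch, and a criterion for a finite quotient to be singular.

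The proofs of Theorem 2 in [BH] and [BGH] first show that $E$ is polystable, using a parabolic reduction extracted from the socle filtration of $\operatorname{ad}E$. They then need a $\rho$-invariant Einstein–Hermitian reduction [BGH, Proposition 3.7], and finish with parallel transport computations. Biswas, Calvo and García-Prada [BCG] treat real Higgs pairs by an analytic minimization argument. For vector bundles, see [BHH] and [Sc].

### What is new

* The proof of Theorem 1 uses only the local model and Riemann–Roch. All the other ingredients listed above are removed. Part (b), which I have not found in the literature, comes from the same count. Section 4 shows that the genus bound is sharp.
* The proof of Theorem 2 uses no socle, no comparison between polystability of $E$ and of $\operatorname{ad}E$, no invariant metric, and no path computations. The key step is formula (3).

Besides textbook Lie theory, we quote four classical facts, (A)–(D) below. None involves a real structure, and the earlier proofs rely on all four.

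The ideas have precedents. Local dimension was used to detect real objects in the moduli space of curves by Seppälä [Se]; compare the use of the Lang–Nishimura theorem in [BV]. Formula (3) is a midpoint in a spherical building, in the spirit of Serre's theory of complete reducibility and its Galois descent [BMR]. Lemma 5 is a form of the classical rigidity of unitary bundles used by Narasimhan and Seshadri [NS].

## 2. Proof of Theorem 1

For $v\in\Omega^{0,1}(X,\operatorname{ad}E)$, let $E^v$ be the smooth bundle $E$ with holomorphic structure $\bar\partial_E+v$. We use the standard Kuranishi charts of $M$.

**(A) Local model** ([Ra, Proposition 3.2 and §4]; see also [BHo, §2]). *Let $E$ be stable. Then $A=\operatorname{Aut}(E)/Z$ is finite. Let $V\subset\Omega^{0,1}(X,\operatorname{ad}E)$ be an $A$-invariant complex subspace mapping isomorphically onto $H^1(X,\operatorname{ad}E)$. Then $v\mapsto[E^v]$ identifies a neighbourhood of $0$ in $V/A$ with a neighbourhood of $[E]$ in $M$.*

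**Lemma 3.** *Let $g_X\ge2$ and let $E$ be stable. An automorphism $a$ of $E$ that acts trivially on $H^1(X,\operatorname{ad}E)$ lies in $Z$.*

*Proof.* The action of $a$ on $\operatorname{ad}E$ has finite order, so
$$\operatorname{ad}E=\ker(a-1)\oplus W,\qquad W=\operatorname{im}(a-1).$$
This sum is orthogonal for any nondegenerate invariant symmetric form on $\mathfrak g$. Hence $W\cong W^*$ and $\deg W=0$. On $H^1(X,W)$ the map $a-1$ is both invertible and zero, so Riemann–Roch gives
$$0=h^1(W)=h^0(W)+(g_X-1)\operatorname{rk}W.$$
Thus $W=0$. So $a$ is a holomorphic map from $X$ to the affine group $\ker\operatorname{Ad}=Z$, and it is constant. ∎

*Proof of Theorem 1.* The point $[E]$ is fixed exactly when the set $T$ of lifts of $\sigma$ to $E$ is nonempty. We may assume that this is so. Then $\operatorname{Aut}(E)\sqcup T$ is a group, and its quotient $\widehat A$ by $Z$ is finite.

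The group $\widehat A$ acts on $\operatorname{ad}E$-valued forms by transport of structure. An element $\tau\in T$ acts antilinearly, by $v\mapsto\tau\circ v\circ d\sigma$. This action preserves types and commutes with $\bar\partial$, and $\tau$ maps $E^v$ antiholomorphically to $E^{\tau v}$. Thus $\eta[E^v]=[E^{\tau v}]$ for small $v$.

Average a complex linear section of $\Omega^{0,1}(X,\operatorname{ad}E)\to H^1(X,\operatorname{ad}E)$ over $\widehat A$. The result is again a complex linear section. Its image $V$ is an $\widehat A$-invariant space as in (A), of complex dimension $n$.

The set $T$ is a coset of $\operatorname{Aut}E$. So by (A), for small $v\in V$, the point $[E^v]$ is fixed by $\eta$ if and only if $\tau v=v$ for some $\tau\in T$. Near $[E]$, the set $M^\eta$ is therefore the image of the finitely many real subspaces $V^\tau=\{v:\tau v=v\}$.

The map $V\to V/A$ is polynomial and finite-to-one, so it preserves dimension. Also $V^{\tau^2}=V^\tau\oplus iV^\tau$, because $\tau$ is an antilinear involution of $V^{\tau^2}$. Hence

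$$\dim_{[E]}M^\eta=\max_{\tau\in T}\dim_{\mathbb R}V^\tau=\max_{\tau\in T}\dim_{\mathbb C}V^{\tau^2}.\tag{2}$$

This equals $n$ if and only if some $\tau^2$ acts trivially on $V$. By Lemma 3, that means $\tau^2=c\in Z$. Such a $c$ is fixed by $\sigma_G$, since $\tau(e)\sigma_G(c)=\tau^3(e)=\tau(e)c$. This proves (b).

The fixed set of an antiholomorphic involution of a complex $n$-manifold is a real submanifold of dimension $n$ at each of its points. So (b) implies (a). ∎

## 3. Proof of Theorem 2

In this section $G$ is semisimple. We use three more classical facts.

**(B) Bundles of degree zero** ([NS]; [HL, Theorem 3.1.4]; [Ko, Chapter V]). *Semistable vector bundles of degree zero are closed under direct sums, duals and tensor products. A morphism between two of them has constant rank, and its kernel and image have degree zero. A subbundle of a flat unitary bundle has degree $\le0$, with equality if and only if it is parallel.*

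**(C) The canonical parabolic** ([AB, §10]). *The part of slope $\ge0$ in the Harder–Narasimhan filtration of $\operatorname{ad}E$ is a parabolic subbundle.*

**(D) Ramanathan's theorem** ([Ra, Theorem 7.1]; in every genus, [RS, Theorem 1]). *Let $H$ be a connected reductive group. Let $E_H$ be a stable $H$-bundle, meaning that all proper parabolic subbundles of $\operatorname{ad}E_H$ have negative degree. If every character of $H$ gives a line bundle of degree zero, then $E_H$ comes from a homomorphism of $\pi$ into a compact subgroup of $H$.*

### 3.1. The underlying bundle is unitary

**Proposition 4.** *If $(E,\rho)$ is polystable, then $E\cong E_\psi$ for some $\psi:\pi\to K$.*

*Proof.* **Step 1: $\operatorname{ad}E$ is semistable.** The Killing form shows that $\deg\operatorname{ad}E=0$. The parabolic subbundle in (C) is $\rho$-invariant, by uniqueness of the Harder–Narasimhan filtration. If $\operatorname{ad}E$ were not semistable, this subbundle would have positive degree, contradicting the semistability of $(E,\rho)$.

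By (B), the degree-zero subbundles of $\operatorname{ad}E$ are now closed under fibrewise sums, intersections, brackets and Killing orthogonals. Each of these is a kernel or an image of a morphism between semistable bundles of degree zero.

Take $\mathcal L\subset\mathcal P$ as in $(*)$. The Killing form is nondegenerate on $\mathcal L$, so $\deg\mathcal L=0$. Choose a degree-zero parabolic subbundle $\mathcal Q\subseteq\mathcal L$ of least rank. It need not be proper or $\rho$-invariant.

**Step 2: $\mathcal Q\cap\rho\mathcal Q$ is a Levi subbundle of $\mathcal Q$.** Taking orthogonals inside $\mathcal L$, define
$$F^1=\mathcal Q^\perp,\qquad F^{j+1}=[F^1,F^j],\qquad F^{1-j}=(F^j)^\perp\qquad(j\ge1).$$
These are degree-zero subbundles. On each fibre they form the usual filtration attached to the parabolic subalgebra $\mathcal Q_x=F^0_x$, whose nilradical is $F^1_x$.

Recall its description by roots. Take any Cartan subalgebra $\mathfrak t$ of $\mathcal L_x$ contained in $\mathcal Q_x$, and simple roots for which $\mathcal Q_x$ is standard. Choose $h\in\mathfrak t$ on which the simple roots of the Levi factor vanish and the other simple roots equal $1$. Then $\operatorname{ad}h$ has integer eigenvalues on $\mathcal L_x$, and $F^j_x$ is the sum of the eigenspaces with eigenvalue $\ge j$. The filtration $\rho F^\bullet$ is attached to $\rho\mathcal Q$ in the same way.

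Now put

$$\mathcal R=\sum_{j\in\mathbb Z}F^j\cap\rho F^{-j}.\tag{3}$$

The sum is finite, so $\mathcal R$ is a degree-zero subbundle. It is $\rho$-invariant because $\rho^2=1$ on $\operatorname{ad}E$.

Fix $x\in X$. Any two parabolic subalgebras contain a common Cartan subalgebra. We may therefore choose commuting elements $h$ and $h'$ as above for $\mathcal Q_x$ and $(\rho\mathcal Q)_x$. Decomposing $\mathcal L_x$ into their joint eigenspaces shows that $\mathcal R_x$ is the sum of the eigenspaces of $\operatorname{ad}(h+h')$ with eigenvalue $\ge0$. So $\mathcal R$ is parabolic, and $(*)$ forces $\mathcal R=\mathcal L$.

Thus $\operatorname{ad}(h+h')$ has no negative eigenvalue on $\mathcal L_x$. It is diagonalizable and traceless there, so it vanishes. It follows that $(\mathcal Q\cap\rho\mathcal Q)_x$ is the zero eigenspace of $\operatorname{ad}h$ in $\mathcal L_x$, which is a Levi factor of $\mathcal Q_x$.

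**Step 3: apply (D).** The bundle $\mathcal Q\cap\rho\mathcal Q$ is also a Levi subbundle of the parabolic subbundle $\mathcal Q\oplus\operatorname{nil}\mathcal P$ of $\operatorname{ad}E$, where $\operatorname{nil}$ denotes the nilradical. So it equals $\operatorname{ad}E_H$ for a reduction $E_H$ of $E$ to a Levi subgroup $H$.

A proper parabolic subbundle $\mathcal S\subset\operatorname{ad}E_H$ has degree $\le0$ by Step 1. If its degree were zero, then $\mathcal S\oplus F^1$ would contradict the minimality of $\mathcal Q$. Hence $E_H$ is stable.

Decompose $\mathfrak g=\bigoplus\mathfrak g_\lambda$ into weight spaces for the connected centre of $H$. Each $E_H\times^H\mathfrak g_\lambda$ is a direct summand of the semistable bundle $\operatorname{ad}E$, so it has degree zero. Since $Z$ is finite, the weights $\lambda$ span the rational character space of that torus. Equivalently, the characters $\det\mathfrak g_\lambda$ span the rational character space of $H$. So every character of $H$ gives a line bundle of degree zero.

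Now (D) applies, and every compact subgroup of $H$ is conjugate in $G$ to a subgroup of $K$. ∎

### 3.2. Surjectivity and injectivity

**Lemma 5.** *Let $u:\widetilde X\to G$ be holomorphic or antiholomorphic. If $u(\delta y)\in K\,u(y)\,K$ for all $\delta\in\pi$ and $y\in\widetilde X$, then $u$ is constant.*

*Proof.* Embed $G$ in $\mathrm{GL}_N(\mathbb C)$ with $K\subset\mathrm U(N)$. The subharmonic function $\sum|u_{jk}|^2$ descends to the compact surface $X$, so it is constant. Its Laplacian is a positive multiple of $\sum|du_{jk}|^2$, so $du=0$. ∎

**Every polystable real bundle is some $E_\varphi$.** Let $(E,\rho)$ be polystable and real. By Proposition 4 we may take $E=E_\psi$ with $\psi:\pi\to K$. Since $\rho^2=1$, the group $\Gamma$ acts on $\widetilde X\times_XE$ by $\gamma(y,e)=(\gamma y,\rho^{\varepsilon(\gamma)}e)$.

In the trivialization $\widetilde X\times_XE=\widetilde X\times G$, this action has the form (1), except that $u_\gamma$ may depend on $y$. For $\delta\in\pi$ we have $u_\delta=\psi(\delta)$. For $\gamma\notin\pi$ the map $u_\gamma$ is antiholomorphic, and the identity $\gamma\delta=(\gamma\delta\gamma^{-1})\gamma$ gives
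$$u_\gamma(\delta y)\,\sigma_G(\psi(\delta))=\psi(\gamma\delta\gamma^{-1})\,u_\gamma(y).$$
By Lemma 5, $u_\gamma$ is constant. Hence $(E,\rho)=E_\varphi$ for some $\varphi\in\operatorname{Hom}'(\Gamma,\widehat G)$ extending $\psi$.

The image of $\varphi$ lies in two cosets of $K$, so its closure is compact. By Cartan's conjugacy theorem it is conjugate into the maximal compact subgroup $\widehat K$ of $\widehat G$. Since $\widehat G=\widehat KG$, the conjugating element can be taken in $G$.

**The real bundle determines $\varphi$ up to $K$.** Let $\varphi,\varphi'\in\operatorname{Hom}'(\Gamma,\widehat K)$. An isomorphism of real bundles $E_\varphi\to E_{\varphi'}$ pulls back to a map $(y,g)\mapsto(y,u(y)g)$, where $u$ is holomorphic and
$$u(\gamma y)=\varphi'(\gamma)\,u(y)\,\varphi(\gamma)^{-1}\qquad(\gamma\in\Gamma).$$
By Lemma 5, $u$ is constant. Write its polar decomposition as $u=k\exp\xi$, with $k\in K$ and $\xi\in i\mathfrak k$. Then
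$$k\exp\xi=\big(\varphi'(\gamma)\,k\,\varphi(\gamma)^{-1}\big)\exp\big(\operatorname{Ad}_{\varphi(\gamma)}\xi\big).$$
The right side is also a polar decomposition, because $\widehat K$ preserves $i\mathfrak k$. By uniqueness, $\varphi'=k\varphi k^{-1}$.

### 3.3. Every unitary $E_\varphi$ is polystable

Let $\varphi\in\operatorname{Hom}'(\Gamma,\widehat K)$. The bundle $\operatorname{ad}E_\varphi$ is flat unitary. By (B), $E_\varphi$ is semistable, and the $\rho$-invariant degree-zero subbundles of $\operatorname{ad}E_\varphi$ correspond to the $\varphi(\Gamma)$-invariant complex subspaces of $\mathfrak g$.

Choose a minimal $\varphi(\Gamma)$-invariant parabolic subalgebra $\mathfrak p\subseteq\mathfrak g$. Let $\theta$ be the conjugation of $\mathfrak g$ with respect to $\mathfrak k$. The parabolic $\theta\mathfrak p$ is opposite to $\mathfrak p$, so $\mathfrak l=\mathfrak p\cap\theta\mathfrak p$ is a Levi factor. It is invariant, since $\theta$ commutes with $\widehat K$.

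If $\mathfrak l$ had a proper invariant parabolic subalgebra $\mathfrak q$, then $\mathfrak q\oplus\operatorname{nil}\mathfrak p$ would contradict the minimality of $\mathfrak p$. So the subbundles defined by $\mathfrak l\subset\mathfrak p$ satisfy $(*)$. This completes the proof of Theorem 2. ∎

## 4. Two complements

**Comparison with complex stability.** The remaining result in the introduction of [BH], its Proposition 1.1, says that a pseudo-real bundle $(E,\rho)$ is semistable (respectively polystable) if and only if $E$ is. It also follows from Section 3.

All these notions are unchanged on passing to $G/Z$, where $\rho$ becomes real. Classically, $E$ is then semistable if and only if $\operatorname{ad}E$ is, and polystable if and only if $E\cong E_\psi$ for some $\psi:\pi\to K$. Step 1 of Proposition 4, whose converse is immediate, gives the semistable case. Proposition 4 gives one direction of the polystable case. The other follows from §§3.2–3.3, since the argument of §3.2 applies to any real structure on $E_\psi$.

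**Theorem 1(a) fails in genus one.** Let $X=\mathbb C/\mathbb Z[i]$ and $\sigma(z)=\bar z+\frac12$. Then $\Gamma$ is generated by $a(z)=z+i$ and $b(z)=\bar z+\frac12$, with $bab^{-1}=a^{-1}$ and $\pi=\langle a,b^2\rangle$. Let $G=\mathrm{SO}_3(\mathbb C)$, let $\sigma_G$ be complex conjugation, and set
$$\psi(a)=\operatorname{diag}(1,-1,-1),\qquad\psi(b^2)=\operatorname{diag}(-1,1,-1).$$

The bundle $\operatorname{ad}E_\psi$ is the orthogonal sum of the three nontrivial line bundles of order two. Its degree-zero subbundles are sums of these. The Killing form is nondegenerate on each such sum, so none is a proper parabolic subbundle. Thus $E_\psi$ is stable. Since $H^1(X,\operatorname{ad}E_\psi)=0$, it is an isolated smooth point of $M$. It is fixed by $\eta$, because $(y,g)\mapsto(by,\bar g)$ descends to a lift of $\sigma$.

As $Z$ is trivial, a pseudo-real structure on $E_\psi$ would be real. By §3.2 it would extend $\psi$ to some $\varphi\in\operatorname{Hom}'(\Gamma,\widehat G)$. Write $\varphi(b)=us$. Then $u$ commutes with $\psi(a)$ and $\psi(b^2)$, and $u\bar u=\psi(b^2)$. The first condition makes $u$ diagonal with entries $\pm1$. So $u\bar u=1$, a contradiction.
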